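\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathrm{H.c.}}

\begin{document}
\title{Stabilizing the W state of many distant atoms\\ with arbitrarily high fidelity at arbitrary loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using operator Lyapunov functions, we construct a scheme that drives $N$ three-level atoms in $N$
fiber-linked cavities into a steady W state. It needs no detector and no knowledge of the state, and all controls
act on one auxiliary atom. With spontaneous emission, cavity decay and fiber decay present together, at any fixed
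rates, we prove from the full master equation that the steady-state infidelity can be brought below any $\eps>0$.
Loss costs only time. The preparation takes a time $O(N^2\log^2(N/\eps))$, and the bound on recovery from an
arbitrary error is longer by a factor $O(1/\eps)$. A time-independent version reaches the same fidelity, which is
shown to be impossible for two-level atoms alone in a lossy Markovian network. Finally, the $1/\eps$ dependence of the
recovery time is shown to be optimal, up to logarithms, among schemes with nearly empty cavities.
\end{abstract}

\section{Introduction}

Entanglement between distant atoms is the basic resource of a quantum network \cite{Kimble}. Among multipartite
states, the W state is notable because it stays entangled when a particle is lost \cite{Dur}. Such states can be
heralded by detecting a photon \cite{Cabrillo,DLCZ,BK}, in which case loss lowers the rate of success but need not lower
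the fidelity. They can also be made the steady state of an open system \cite{VWC,KRS,Stannigel}, so that they are
available at all times without any measurement.

Several control strategies have been developed for the second approach. Lyapunov control was applied to two distant
atoms by Wang and Schirmer \cite{WS}, and to the W state of three atoms in two cavities by Li, Song, Xia and Ding
\cite{Li}. The latter work reports a fidelity of $0.993$ without dissipation. At decay rates of one tenth of the
atom-cavity coupling, it reports $0.97$ with photon detection (spontaneous emission only) and $0.96$ with feedback
(cavity and fiber decay only). Reservoir engineering dispenses with detectors, and leaves an error of order $1/C$,
where $C$ is the cooperativity \cite{KRS,Shen}. The recent W-state scheme of Alba \emph{et al.} \cite{Alba} has this
scaling, with an error of about $4.1/C$ for two emitters and numerical results for up to five. For lossy links, optimized
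drives \cite{Motzoi} and storage qubits \cite{Irfan} reduce the error, and the periodic protocol of Yao and Clerk
\cite{Yao} makes it linear in the loss. However, in all these schemes the loss sets a floor on the error. The floor has
been lowered by changing the effective decay rates or couplings \cite{RRS,Qin}, or by dissipative distillation
\cite{Vollbrecht}. Distillation uses several qubits per node and, in its noise-tolerant form, a separate classical channel.

In this paper, we remove the floor. For every $N\ge2$, every nonzero cooperativity and every nonzero fiber
transmission, we obtain a steady state as close to the W state as desired. Each node holds one undriven three-level atom,
and the lossy fibers are the only link. An auxiliary atom supplies all the light in the network. When it absorbs a photon
that signals success, it falls into an uncoupled level and the light stops. We know of no earlier measurement-free
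scheme that reaches arbitrary fidelity with these resources. The design borrows single-photon heralding
\cite{Cabrillo,DLCZ}, single-photon Raman scattering \cite{Pinotsi}, and the use of an auxiliary system as a flag
\cite{Borregaard} or memory \cite{PCadaptive}. The Lyapunov functions are operators in the sense of Ref.~\cite{Pan}. They
certify a fixed control sequence, with no adiabatic elimination and no restriction to one excitation.
Section~\ref{s1} describes the network, and section~\ref{s2} analyzes one control cycle. Section~\ref{s3} derives the
steady-state fidelity and examines imperfections. Section~\ref{s4} treats time optimality, and section~\ref{s5} concludes.

\section{The model of the cavity-fiber network}\label{s1}

Cavities $j=1,\dots,N$ are each joined by a fiber to a central cavity $0$. Cavity $j\ge1$ holds an atom with ground states
$\ket{g_j},\ket{f_j}$ and excited state $\ket{e_j}$. Cavity $0$ holds the auxiliary atom, which we call the hub. It has a
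ground state $\ket r$, two excited states $\ket{x_\pm}$, and a stable level $\ket d$ that does not couple to the cavity. The
cavity modes $a_{j\sigma}$ and fiber modes $b_{j\sigma}$ come in two polarizations $\sigma=\pm$. On resonance, the
interaction-picture Hamiltonian ($\hbar=1$) is $H=H_{\rm ac}+H_{\rm h}+H_{\rm fc}$, with
\begin{subequations}\label{H}
\begin{align}
H_{\rm ac}&=g\sum_{j=1}^N\big(\kb{e_j}{g_j}a_{j+}+\kb{e_j}{f_j}a_{j-}\big)+\Hc,\\
H_{\rm h}&=g_0\sum_\sigma\kb{x_\sigma}{r}a_{0\sigma}+\Hc,\\
H_{\rm fc}&=\sum_{j=1}^N\sum_\sigma b_{j\sigma}\Big(\nu a_{j\sigma}^\dag+\frac{\nu_0}{\sqrt N}a_{0\sigma}^\dag\Big)+\Hc
\end{align}
\end{subequations}
This is the fiber model of Ref.~\cite{Li}; long fibers are treated in section~\ref{imperf}. The state obeys
\begin{equation}\label{ME}
\dot\rho=\LL\rho=-\ii[H,\rho]+\sum_J\Big(J\rho J^\dag-\tfrac12\{J^\dag J,\rho\}\Big).
\end{equation}
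The loss operators, which act at all times, are
\begin{equation}\label{loss}
\sqrt\gamma\kb{g_j}{e_j},\quad\sqrt\gamma\kb{f_j}{e_j},\quad\sqrt{\gamma_0}\kb{r}{x_\sigma},\quad
\sqrt\kappa\,a_{j\sigma}\ \ (j=0,\dots,N),\quad\sqrt{\kappa_{\rm f}}\,b_{j\sigma}.
\end{equation}
All couplings and rates are arbitrary positive numbers, and we put $\mu=\min(2\gamma,\gamma_0,\kappa,\kappa_{\rm f})$.

The controls are optical pumping processes on the hub. With $B=1-\kb dd$, one cycle has four steps.
\begin{enumerate}
\item \emph{Restart.} A weak pulse returns $\ket d$ to $\ket r$ with probability $\delta$. Its Kraus operators are
$\sqrt\delta\kb rd$, $\sqrt{1-\delta}\kb dd$ and $B$.
\item \emph{Erase.} For a time $\tau_1$, the pump $J=\sqrt\lambda\kb{x_-}{r}$ with $\lambda=\mu/2$ is added to Eq.~\eqref{ME}.
\item \emph{Wait.} For a time $\tau_2$, no control is applied.
\item \emph{Write.} A pulse with Kraus operators $\kb{x_+}r$ and $1-\kb rr$ excites the hub. Then, for a time $\tau_3$, the
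shelving process $J=\sqrt\beta\kb d{x_-}$ is added, with any fixed $\beta>0$.
\end{enumerate}
The cycle is repeated forever with period $\tau=\tau_1+\tau_2+\tau_3$. The blank state and the target are
\begin{equation}
\ket{\psi_0}=\ket{g\cdots g}\ket r\ket{\rm vac},\qquad
\ket{\psi_{\rm T}}=\ket W\ket d\ket{\rm vac},\qquad
\ket W=\frac1{\sqrt N}\sum_j\ket{g\cdots f_j\cdots g}.
\end{equation}
We write $\rho_0,\rho_{\rm T}$ for their projectors. The fidelity $F=\mathrm{Tr}(\rho_{\rm T}\rho)$ is a lower bound on the
W-state fidelity of the $N$ atoms. Since $H$ and every $J$ annihilate $\ket{\psi_{\rm T}}$, Eq.~\eqref{ME} gives
$\dot F\ge0$. The write pulse leaves $F$ unchanged. Only the restart lowers $F$, by the factor $1-\delta$.

So that all operators are finite matrices, we truncate each mode at an arbitrary photon number $n_{\max}\ge1$.
None of the numbered bounds below depends on $n_{\max}$.

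\section{Lyapunov analysis of one control cycle}\label{s2}

Let $n_f$ and $n_e$ count the atoms in $\ket f$ and $\ket e$, and let $n_\sigma$ be the total number of $\sigma$ photons plus
$\kb{x_\sigma}{x_\sigma}$. The Hamiltonian conserves $B$ and the two numbers
\begin{equation}
E=n_e+n_++n_-,\qquad M=n_f+n_e+n_+\le N+E .
\end{equation}
The only state with $B=1$ and $M=E=0$ is $\ket{\psi_0}$. Each jump shifts $(M,E)$ by a definite amount $(m_J,e_J)$. The shift
is $(-1,-1)$ for the decay $e\to g$ and for the loss of a $+$ excitation. It is $(0,-1)$ for the other losses and for
shelving, and $(0,1)$ for the pump. Hence, for any function $\phi$,
\[
\LL^\dag\phi(M,E)=\sum_JJ^\dag J\,[\phi(M+m_J,E+e_J)-\phi(M,E)] .
\]
The losses \eqref{loss} satisfy $\sum J^\dag J\ge\mu E$. With $R=\sum_{m_J=-1}J^\dag J\ge\gamma n_e$, we obtain
\begin{subequations}\label{drift}
\begin{gather}
\LL^\dag M=-R,\qquad \LL^\dag E\le-\mu E+\lambda B,\qquad \LL^\dag(ME)\le(\lambda-\mu E)M,\label{d1}\\
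\LL^\dag E^2\le-\mu E(2E-1)+\lambda(2E+1)\le-\mu\big(E^2-\tfrac32\big),\label{d2}
\end{gather}
\end{subequations}
where $\lambda$ is replaced by zero when the pump is off.

We shall choose $\ee^{-\mu\tau_2}\le1/4$. If $\av{E^2}=x$ at the start of a cycle, Eq.~\eqref{d2} gives
$\av{E^2}\le x/4+3/2$ before the write pulse. The pulse raises $E$ by at most one, and $(E+1)^2\le2E^2+2$. Thus
$\av{E^2}\le x/2+5$ at the end of the cycle. The condition
\begin{equation}\label{mom}
\av{E^2}\le16\quad\text{at the start of a cycle}
\end{equation}
is therefore preserved, and it is reached from any $x>16$ within $\lceil\log_2x\rceil$ cycles. It holds from the outset if
the modes are empty and the atoms are in any state of their ground levels. We assume it from now on.

\subsection{Erasing the atoms}\label{erase}

During the erase step, the hub emits $-$ photons, which transfer the atoms from $\ket f$ to $\ket g$. Here $B$ is conserved,
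and we work in the subspace $B=1$. Let $\Pi_k$ project on $E=k$, and let $H_1$ be the restriction of
$H-\frac\ii2\sum_JJ^\dag J$ to $E=1$. The number $M$ alone is not a strict Lyapunov function, because $R$ vanishes at $E=0$.
To correct it, we introduce the operator
\begin{equation}
Y=\int_0^\infty\ee^{\ii H_1^\dag t}R\,\Pi_1\,\ee^{-\ii H_1t}\,\dd t ,
\end{equation}
which is supported on $E=1$ and gives the probability that the next jump lowers $M$. It satisfies $0\le Y\le1$, commutes
with $M$, and vanishes at $M=0$, so $Y\le M$. Let $q$ be the largest number such that
\begin{equation}\label{qdef}
\bra{\psi,x_-,{\rm vac}}Y\ket{\psi,x_-,{\rm vac}}\ge q\bra\psi n_f\ket\psi
\end{equation}
for every state $\psi$ of the ground levels of the $N$ atoms. Clearly $q\le1$.

We first show that $q>0$. Split the sector $E=1$ into the part with $n_e=1$ and the part with $n_e=0$. On the first,
$H_1=-\ii(\gamma+\lambda/2)$. On the second, $H_1$ acts as a matrix $h$ for one excitation of the modes and the hub. This matrix does
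not depend on the atoms, and its resolvent $G=(\omega-h)^{-1}$ obeys $\|G\|\le2/\mu$ for real $\omega$. The block $S$ of
$H_{\rm ac}$ that maps the second part to the first satisfies $SS^\dag=2g^2$, since each atom has its own cavity. For an initial
vector $\varphi$ with $n_e=0$, let $u(t)$ be the $n_e=1$ component of $\ee^{-\ii H_1t}\varphi$, and let
$\hat u=\int_0^\infty\ee^{\ii\omega t}u\,\dd t$. Block inversion of $\omega-H_1$ gives
\begin{equation}\label{schur}
\big[\omega+\ii(\gamma+\lambda/2)-SGS^\dag\big]\hat u=\ii SG\varphi,\qquad\text{so}\qquad
\|\hat u\|\ge\frac{\|SG\varphi\|}{K(\omega)},
\end{equation}
where $K(\omega)=|\omega|+\gamma+\mu/4+4g^2/\mu$.

For each polarization, the hub couples only to the chain formed by $a_0$, $\sum_jb_j/\sqrt N$ and $\sum_{j\ge1}a_j/\sqrt N$. The
element of $G$ between the hub and cavity $j$ is therefore $A/\sqrt N$ in both directions, where
\begin{equation}\label{A}
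A_{\lambda,\beta}(\omega)=\frac{g_0\nu_0\nu}{(z_0z-g_0^2)(z_{\rm f}z-\nu^2)-\nu_0^2z_0z},
\end{equation}
with $z_0=\omega+\ii(\gamma_0+\beta)/2$, $z=\omega+\ii(\kappa+\lambda)/2$ and $z_{\rm f}=\omega+\ii(\kappa_{\rm f}+\lambda)/2$.
A subscript is zero when the corresponding process is absent. For $\varphi=\ket{\psi,x_-,{\rm vac}}$ we find
$\|SG\varphi\|^2=g^2|A_{\lambda,0}|^2\bra\psi n_f\ket\psi/N$. Using $R\ge\gamma n_e$ and Parseval's identity, we arrive at
\begin{equation}\label{q}
q\ge\frac{\gamma g^2}{N}\int\frac{\dd\omega}{2\pi}\,\frac{|A_{\lambda,0}(\omega)|^2}{K(\omega)^2}>0 .
\end{equation}

We now choose the Lyapunov function
\begin{equation}
V=B\Big(M-\frac Y2+\frac q4ME\Big),\qquad \frac{BM}2\le V\le BM\Big(1+\frac E4\Big).
\end{equation}
The definition of $Y$ gives $\ii(H_1^\dag Y-YH_1)=-R\,\Pi_1$. All the terms $J^\dag YJ$ are positive, and by
Eq.~\eqref{qdef} the pump term is at least $\lambda qM\Pi_0$. Hence $\LL^\dag Y\ge-R+\lambda qM\Pi_0$. Combining this with
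Eq.~\eqref{d1} and $\mu=2\lambda$, we get
\begin{equation}\label{lyap}
\LL^\dag V\le-\frac{\lambda q}4BM\,(2\Pi_0+2E-1)\le-\alpha V,\qquad\alpha=\frac{\mu q}{10}.
\end{equation}
The last step uses $1+E/4\le\frac54(2\Pi_0+2E-1)$, which holds for $E=0$ and for every $E\ge1$. So $\av V$ decays exponentially,
however many photons are present at once.

By Eq.~\eqref{mom}, the erase step starts with $\av E\le4$ and $\av V\le\av{(N+E)(1+E/4)}\le2N+8$. It ends with
$\av{BM}\le4(N+4)\ee^{-\alpha\tau_1}$ and still $\av E\le4$. During the wait, $\av{BM}$ does not grow, and $\av E$ decays at a rate of at
least $\mu$. Because $B-\rho_0\le BM+E$, the state just before the write pulse satisfies
\begin{equation}\label{xi}
\av{B-\rho_0}\le\xi,\qquad\xi=4(N+4)\ee^{-\alpha\tau_1}+4\ee^{-\mu\tau_2}.
\end{equation}
Thus, except with probability $\xi$, either the hub is shelved or the whole system is blank.

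\subsection{Writing the W state}\label{write}

Suppose that the write pulse acts on $\ket{\psi_0}$. It produces $\varphi=\ket{g\cdots g,x_+,{\rm vac}}$, which has $M=E=1$. Until
the first jump, the state keeps these values and stays symmetric under permutations of the nodes. Its component with the hub in
$\ket{x_-}$ then contains no photon and has exactly one atom in $\ket f$. By symmetry, this component is
\begin{equation}
y(t)\,\ket W\ket{x_-}\ket{\rm vac}.
\end{equation}
The first jump sets $E=0$, and nothing further happens in this step. If the jump is a loss, the hub ends in $\ket r$. If it is
the shelving, the final state is \emph{exactly} $\ket{\psi_{\rm T}}$, whatever the decay rates.

To bound the probability of shelving, we use Eq.~\eqref{schur} with the pump off and the shelving included in $h$. Now $u$ is
a multiple of $\sum_j\ket{g\cdots e_j\cdots g}$, and $\|SG\varphi\|=g|A_{0,0}|$. The $-$ excitation has the Fourier amplitude given by
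the corresponding part of $GS^\dag\hat u$, so $|\hat y|=g|A_{0,\beta}|\,\|\hat u\|/\sqrt N$. Therefore
\begin{equation}\label{p}
2p\equiv\beta\int_0^\infty|y|^2\dd t\ \ge\ \frac{\beta g^4}{N}\int\frac{\dd\omega}{2\pi}\,
\frac{|A_{0,0}(\omega)A_{0,\beta}(\omega)|^2}{K(\omega)^2}>0 .
\end{equation}
The first jump comes later than $\tau_3$ with probability at most $\ee^{-\mu\tau_3}$. We take $\ee^{-\mu\tau_3}\le p$, so that the hub
is shelved within the step with probability at least $p$. The integrals in Eqs.~\eqref{q} and \eqref{p} do not depend on $N$.
Hence $1/q$ and $1/p$ are $O(N)$.

For a general input state, let $\mathcal W$ be the channel of the write step. Let $Q=\kb dd-\rho_{\rm T}$ project on the states in
which the hub is shelved by mistake. Every jump and Kraus operator shifts $M$, $E$ and $B$ by definite amounts. Consequently
$\mathcal W^\dag(B)$ and $\mathcal W^\dag(Q)$ commute with these three operators, and are block diagonal with respect to $\rho_0$,
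$B-\rho_0$ and $\kb dd$. Both lie between $0$ and $1$. We have just treated the first block. In the third block, the hub stays in
$\ket d$ and $\ket{\psi_{\rm T}}$ is invariant. It follows that
\begin{equation}\label{W}
\mathcal W^\dag(B)\le B-p\rho_0,\qquad\mathcal W^\dag(Q)\le Q+(B-\rho_0).
\end{equation}

\section{The steady state of the open network}\label{s3}

\subsection{The influence of spontaneous emission, cavity decay and fiber decay}\label{main}

Let $b_n=\av B$ and $w_n=\av Q$ after $n$ cycles, so that $1-F=b_n+w_n$ at that time. The restart changes these numbers to
$b'\le b_n+\delta$ and $(1-\delta)w_n$. The erase and wait steps conserve $\av B$ and do not increase $\av Q$. They end with
$\av{\rho_0}\ge b'-\xi$, by Eq.~\eqref{xi}. Equation~\eqref{W} then gives
\begin{equation}\label{rec}
b_{n+1}\le(1-p)(b_n+\delta)+p\xi,\qquad w_{n+1}\le(1-\delta)w_n+\xi .
\end{equation}
Iterating, we find $b_n\le(1-p)^nb_0+\delta/p-\delta+\xi$ and $w_n\le(1-\delta)^nw_0+\xi/\delta$. Within a cycle, $F$ drops by at
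most $\delta$. At every instant of cycle $n+1$, therefore,
\begin{equation}\label{bound}
1-F\le(1-p)^nb_0+(1-\delta)^nw_0+\frac\delta p+\frac{2\xi}\delta .
\end{equation}
Given $0<\eps\le1/16$, we design the controls as
\begin{equation}\label{design}
\delta=\frac{\eps p}4,\qquad
\tau_1=\frac{10}{\mu q}\ln\frac{256(N+4)}{\eps^2p},\qquad
\tau_2=\frac1\mu\ln\frac{256}{\eps^2p},\qquad
\tau_3=\frac1\mu\ln\frac1p .
\end{equation}
Then $\xi=\eps^2p/32$, and each of the last two terms of Eq.~\eqref{bound} equals $\eps/4$. This proves our main result.

\medskip\noindent
\emph{For every $N\ge2$, all positive couplings and decay rates, and every initial state obeying Eq.~\eqref{mom}, the controls
\eqref{design} give}
\begin{equation}\label{result}
\boxed{\,1-F(t)\le\frac\eps2+b_0\,\ee^{-pn}+w_0\,\ee^{-\eps pn/4}\,}\qquad\text{\emph{for all }}t\ge n\tau .
\end{equation}

\medskip
No fine tuning is needed. Longer steps are allowed, and $p$ and $q$ may be replaced by any positive lower bounds, such as those
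in Eqs.~\eqref{q} and \eqref{p}. If the hub starts in $\ket r$, then $w_0=0$ whatever the state of the $N$ atoms, and $F\ge1-\eps$
at all times after
\begin{equation}\label{Tprep}
T_{\rm prep}=\tau\Big\lceil\frac1p\ln\frac2\eps\Big\rceil=O\Big(N^2\log\frac N\eps\,\log\frac1\eps\Big).
\end{equation}
For a general initial state, $b_0+w_0\le1$, and the same is true after
\begin{equation}\label{Trec}
T_{\rm rec}=\tau\Big\lceil\frac4{\eps p}\ln\frac2\eps\Big\rceil=O\Big(\frac{N^2}\eps\log\frac N\eps\,\log\frac1\eps\Big).
\end{equation}
The implied constants depend only on the couplings and rates.

The periodic steady state is unique. Indeed, after the cycles needed to reach Eq.~\eqref{mom} and a further time $T_{\rm rec}$, every
state obeys $\|\rho-\rho_{\rm T}\|_1\le2\sqrt\eps\le1/2$. This evolution thus shrinks the trace norm of every traceless Hermitian
operator by at least one half. It has a single fixed state, which attracts all others. By Eq.~\eqref{result}, the steady state has
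$F\ge1-\eps/2$ throughout the cycle.

\subsection{Time-independent control}\label{clock}

The external timing can be replaced by a dissipative clock \cite{VWC,KWE} placed at the hub. The clock has levels $c=1,\dots,3k$ on
a ring, with $k$ consecutive levels for each of the erase, wait and write steps. It jumps from $c$ to $c+1$ at the rate
$r_c=k/\tau_i$ of the step concerned. Each erase level carries the pump operator multiplied by $\kb cc$, and each write level
carries the shelving operator in the same way. The Kraus operators of the write and restart pulses multiply the clock jumps
$2k\to2k+1$ and $3k\to1$. The resulting master equation is time independent.

The durations of the steps are now independent random variables, and the averaged evolution in step $i$ is
$(1-\tau_i\LL_i/k)^{-k}$. The estimates leading to Eq.~\eqref{bound} can be averaged step by step. They remain valid under the replacement
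\begin{equation}
\ee^{-a\tau_i}\ \longrightarrow\ (1+a\tau_i/k)^{-k},\qquad a=\alpha,\mu .
\end{equation}
For any $k\ge1$ we can choose the $\tau_i$ so that these factors are as small as the exponentials fixed by Eq.~\eqref{design}. The averaged
cycle then has a unique fixed state, as before.

Coherences between clock levels are damped and have no source, so a stationary state is block diagonal. Its normalized blocks
obey $\rho_c=(1-\LL_c/r_c)^{-1}\mathcal K_c\,\rho_{c-1}$, where $\LL_c$ is the generator at level $c$ and $\mathcal K_c$ is the pulse, if any,
applied on entering it. Hence $\rho_{3k}$ is the fixed state of the averaged cycle. The other blocks follow from it by one restart and
by maps that do not lower $F$. We conclude that \emph{the time-independent equation has a unique steady state, and its fidelity is at
least $1-\eps/2$}.

A three-level clock ($k=1$) thus suffices for every $N$, every $\eps$ and every loss. If $k\ge\ln[256(N+4)/(\eps^2p)]$, it is enough
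to double the times \eqref{design}, because $1+2s\ge\ee^s$ for $0\le s\le1$.

\subsection{The influence of long fibers, unequal nodes and ground-state noise}\label{imperf}

Long fibers are described by cascaded master equations \cite{Gardiner,Carmichael}, in which propagation delays are neglected.
Give each cavity an input port and an output port of rate $\kappa_{\rm e}$. Connect the central cavity to the nodes through a balanced
splitter, and connect the nodes back through a balanced combiner, with fiber transmission $\eta$ each way. The fiber modes and $H_{\rm fc}$ are then replaced by
collective damping. For each polarization, the cavity losses become
\[
\sum J^\dag J=(\kappa+2\kappa_{\rm e})\sum_{j=0}^Na_j^\dag a_j
+2\kappa_{\rm e}\sqrt{\eta/N}\sum_{j=1}^N(a_0^\dag a_j+\Hc)\ \ge\ \kappa\sum_{j=0}^Na_j^\dag a_j .
\]
The shifts of $M$ and $E$ and the permutation symmetry are unchanged. Section~\ref{s2} therefore applies with
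$\mu=\min(2\gamma,\gamma_0,\kappa)$, and with Eq.~\eqref{A} replaced by
\begin{equation}
A_{\lambda,\beta}=\frac{-\ii g_0\kappa_{\rm e}\sqrt\eta}{z_0(z^2+\eta\kappa_{\rm e}^2)-g_0^2z},\qquad
z=\omega+\frac\ii2(\kappa+2\kappa_{\rm e}+\lambda).
\end{equation}
Now $1/q=O(N/\eta)$ and $1/p=O(N/\eta^2)$. Equation~\eqref{result} holds for every $\eta>0$, and $T_{\rm prep}=O(N^2/\eta^3)$ up to logarithms.

Next, let the couplings and decay rates differ between nodes. The erase step does not need symmetry: the smallest of the $N$ transmission
amplitudes at each $\omega$ still gives $q>0$. In the write step, $y\ket W$ becomes $\sum_jy_j\ket{g\cdots f_j\cdots g}$. Shelving from
$\ket{\psi_0}$ occurs with some probability $p'\ge p$ and has the conditional error
\begin{equation}
\zeta=\frac{\int_0^{\tau_3}\sum_{j<l}|y_j-y_l|^2\,\dd t}{N\int_0^{\tau_3}\sum_j|y_j|^2\,\dd t}.
\end{equation}
This adds $\zeta p'\av{\rho_0}$ to the second inequality of Eq.~\eqref{rec}. In a periodic state, the flow into $\ket d$ equals the flow out
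of it, so $p'\av{\rho_0}\le\delta$. The steady-state error is then at most $\eps/2+\zeta$, and $\zeta$ is quadratic in the mismatch.

Finally, suppose that further jump operators dephase or flip the ground levels, at a total rate $\Gamma=\|\sum J^\dag J\|$. They commute with
$E$, so Eq.~\eqref{mom} is unaffected. By Duhamel's formula, they change $F$ by at most $\Gamma s$ in a time $s$. We compare the noisy evolution
with the noiseless one started at a cycle boundary between $T_{\rm rec}$ and $T_{\rm rec}+\tau$ earlier. This gives, for all $t\ge T_{\rm rec}$,
\begin{equation}\label{noise}
1-F\le\eps+\Gamma(T_{\rm rec}+\tau).
\end{equation}
With the best choice of $\eps$, the bound vanishes as $\sqrt\Gamma$ up to logarithms. Optical loss therefore limits the fidelity only
in combination with a finite memory time.

\subsection{The influence of loss without auxiliary levels}\label{floor}

We now show that additional levels are necessary for the result of section~\ref{clock}. Consider $N$ two-level atoms with arbitrary constant local
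Hamiltonians $H_j$, coupled by a lossy Markovian network:
\begin{equation}\label{class}
\dot\rho=-\ii\Big[\sum_jH_j,\rho\Big]+\sum_{a,b}\big(Z_{ab}[c_b\rho,c_a^\dag]+\Hc\big),\qquad Z+Z^\dag\ge\|Z\|/\chi>0 .
\end{equation}
Each $c_a$ is an arbitrary operator on one atom, and at least one is not a multiple of the identity. The number $\chi\ge1/2$ depends only on the network.
A cascaded link of transmission $\eta<1$, as in Refs.~\cite{Stannigel,Motzoi}, has $Z_{11}=Z_{22}=1/2$, $Z_{21}=\sqrt\eta$ and $Z_{12}=0$. Any
number of such links, together with any local dissipation, satisfies Eq.~\eqref{class} with $\chi=3/[2(1-\sqrt\eta)]$.

Let $\rho$ be stationary. Choose $\ket\phi$ to maximize $F_*=\bra\phi\rho\ket\phi$ over all local unitary rotations of $\ket W$. At the maximum,
local Hamiltonians do not contribute to $\bra\phi\dot\rho\ket\phi$. Subtracting a constant from $c_a$ changes only the local Hamiltonians, so we may
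assume $\bra\phi c_a\ket\phi=0$. Put $s^2=\sum_a\|c_a\phi\|^2$. Every one-atom reduced state of $\phi$ has eigenvalues at least $1/N$, and hence
$0<\sum_a\|c_a\|^2\le Ns^2$. Moreover, $\rho\phi=F_*\phi+v$ with $\|v\|^2\le F_*(1-F_*)$. Since $c_a^\dag\phi$ is orthogonal to $\phi$, we also have
$\bra\phi c_a\rho c_a^\dag\ket\phi\le(1-F_*)\|c_a\|^2$. Stationarity now gives
\begin{align*}
0&=\sum_{a,b}(Z+Z^\dag)_{ab}\bra\phi c_b\rho c_a^\dag\ket\phi-2\,\mathrm{Re}\sum_{a,b}Z_{ab}\bra\phi c_a^\dag c_b\rho\ket\phi\\
&\le\|Z\|s^2\Big[2N(1-F_*)-F_*/\chi+2\sqrt{NF_*(1-F_*)}\Big].
\end{align*}
For $\theta=\sqrt{N(1-F_*)/F_*}$ this reads $\theta^2+\theta\ge1/(2\chi)$, which implies $\theta\ge1/(4\chi)$. Thus
\begin{equation}\label{nogo}
1-\bra W\rho\ket W\ge1-F_*\ge\frac1{1+16N\chi^2}.
\end{equation}
No choice of drives or coupling operators in the class \eqref{class} removes this floor, whereas the time-independent scheme above has none.

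\section{Time optimality of the stabilization}\label{s4}

The preparation time \eqref{Tprep} is polylogarithmic in $1/\eps$, but the recovery time \eqref{Trec} contains a factor $1/\eps$. We show that
this factor cannot be avoided. The argument adapts a method from noisy quantum metrology \cite{DD,Zhou}. A different trade-off, between
relaxation time and the entanglement of a pure steady state, was found in Ref.~\cite{PCtradeoff}.

Consider any constant or periodic master equation, with any auxiliary systems and pulses. Suppose that it contains the coupling
$g\kb{e_1}{g_1}a+\Hc$ and the losses $J_1=\sqrt\kappa\,a$ and $J_2=\sqrt\gamma\kb{g_1}{e_1}$. Suppose also that all its other Hamiltonian terms, jump
operators and Kraus operators commute with $P=\kb{g_1}{g_1}$. Arbitrary drives on $f\leftrightarrow e$, the transition controlled in Ref.~\cite{Li}, are
allowed. Let $\rho(t)$ be a steady state with W-state fidelity at least $1-\eps$, in which the time average of
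$\av{a^\dag a+\kb{e_1}{e_1}}$ is at most $\eps$.

The scheme of section~\ref{main} is of this kind. In its steady state, $\av B\le\eps/2$. Balancing the gain and loss of $E$ over a period gives
$\mu\int_0^\tau\av E\,\dd t\le(\lambda\tau+1)\eps/2\le\mu\tau\eps$.

Let $\Phi_{t,s}$ be the propagator. The traceless Hermitian operator $X(t)=\ii[P,\rho(t)]$ describes a small phase error on atom 1. It obeys
\[
\dot X=\LL X-\ii[H',\rho],\qquad H'=\ii[P,H]=\ii\sqrt C\,(J_1^\dag J_2-J_2^\dag J_1),\qquad C=\frac{g^2}{\kappa\gamma}.
\]
For a Hermitian $O$ with $\|O\|\le1$, put $O_s=\Phi_{t,s}^\dag(O)$. With averages taken in $\rho(s)$,
\begin{equation}\label{duh}
\mathrm{Tr}\big\{O\,[X(t)-\Phi_{t,0}X(0)]\big\}=\ii\int_0^t\av{[H',O_s]}\,\dd s .
\end{equation}
Define $u_l^2=\av{J_l^\dag J_l}$ and $v_l^2=\av{[J_l,O_s]^\dag[J_l,O_s]}$. We use
$[J_1^\dag J_2,O_s]=J_1^\dag[J_2,O_s]-[J_1,O_s]^\dag J_2$, the same identity with $1$ and $2$ exchanged, and the Cauchy--Schwarz inequality. They give
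\begin{equation}\label{cs}
|\av{[H',O_s]}|\le2\sqrt C\,(u_1v_2+u_2v_1).
\end{equation}
The master equation yields $\frac{\dd}{\dd s}\av{O_s^2}=\sum_J\av{[J,O_s]^\dag[J,O_s]}\ge v_1^2+v_2^2$. A pulse $\mathcal K$ cannot lower
$\av{O_s^2}$, because $\mathcal K^\dag(O^2)\ge\mathcal K^\dag(O)^2$. Since $0\le\av{O_s^2}\le1$, we have $\int_0^t(v_1^2+v_2^2)\dd s\le1$.

Let $t$ be a multiple of the period. Then $X(t)=X(0)\equiv X$, and $\int_0^t(u_1^2+u_2^2)\dd s\le\max(\kappa,\gamma)\eps t$. Inserting
Eq.~\eqref{cs} into Eq.~\eqref{duh} and maximizing over $O$, we obtain
\begin{equation}\label{slow}
\|X-\Phi_{t,0}X\|_1\le2g\sqrt{\eps t/\min(\kappa,\gamma)} .
\end{equation}
For the exact W state, $\|[P,\kb WW]\|_1=2\sqrt{N-1}/N$. The reduced state of the atoms differs from it by an operator $\Delta$ with
$\|\Delta\|_1\le2\sqrt\eps$, and $\|[P,\Delta]\|_1=\|[P-\frac12,\Delta]\|_1\le\|\Delta\|_1$. So $\|X\|_1\ge\sqrt{N-1}/N$ whenever
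$\eps\le(N-1)/(4N^2)$. If the phase error is halved at time $t$, the left side of Eq.~\eqref{slow} is at least $\|X\|_1/2$. Therefore
\begin{equation}\label{lower}
t\ \ge\ \frac{N-1}{16N^2}\,\frac{\min(\kappa,\gamma)}{g^2}\,\frac1\eps .
\end{equation}
For a fixed network and cutoff, section~\ref{main} shows that our scheme halves every such error in a time $O(\eps^{-1}\log^2(1/\eps))$. Its dependence
on $\eps$ is thus optimal in this class, up to the logarithms. Setting $\eps=0$ in Eq.~\eqref{slow} also shows that the exact W state with
empty cavities can never be a global attractor in this class.

\section{Conclusion}\label{s5}

We have studied $N$ undriven three-level atoms in distant cavities, linked by lossy fibers to one pumped auxiliary atom. An operator Lyapunov
function shows that the light of the auxiliary atom erases any state of the others. Symmetry shows that a photon returning from the erased
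atoms leaves an exact W state. Together these give a unique steady state with fidelity arbitrarily close to one, at any rates of spontaneous
emission, cavity decay and fiber decay, under periodic or time-independent control. We also proved that two-level atoms alone have an
error floor in a lossy Markovian network, and that our recovery time has nearly optimal dependence on the error.

These results are analytic, and their constants have not been optimized. The scheme exchanges speed for fidelity. It assumes that the polarization
selection rules hold and that the fibers carry no background light, and by Eq.~\eqref{noise} it is most useful when the ground states are long lived.
Whether the $N^2$ growth of the preparation time can be reduced remains open.

\end{document}
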